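\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Fl}{\mathrm{Fl}}

\title{Flags and the size of the hit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate, for every $n$, the number of generators of $\F[x_1,\ldots,x_n]$ as a module over the Steenrod algebra. Kameko conjectured that each degree needs at most $F(n)=\prod_{i=1}^n(2^i-1)$ generators, one for each complete flag in $\F^n$. This is false for $n\ge5$, and we prove two corrected statements. First, the Poincar\'e series of the cohits is bounded on $(0,1)$ by the series which counts the partial flags attached to descending $\omega$--vectors. The corresponding bound for the total number of generators is asymptotically exact. Second, the largest number of generators in one degree is $\rho^{\,n+o(n)}F(n)$ for a constant $\rho$ with $1.36<\rho<36$. We also extend the boundedness theorem of Carlisle and Wood, and a weak form of the Peterson conjecture, to all connected Noetherian unstable algebras.
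\end{abstract}

\maketitle

\section{Introduction}

The mod $2$ Steenrod algebra $\A$ acts on $\PP(n)=\F[x_1,\ldots,x_n]$ and commutes with the substitutions in $GL(n,\F)$. For a graded $\A$--module $M$, the elements of $\A^+M$ are called \emph{hit}, and $\QQ(M)=M/\A^+M$ is the space of \emph{cohits}. Write $\QQ^d(n)$ for the cohits of $\PP(n)$ in degree $d$. The hit problem asks for a basis of this space. It is solved for $n\le4$ (see Peterson \cite{p}, Kameko \cite{k} and Sum \cite{s2}), and results for most degrees with $n=5$ are announced in Sum \cite{s4}. The books of Walker--Wood \cite{wwb} give a general account.

Let $\alpha(d)$ count the binary digits $1$ of $d$, and let $\mu(d)$ be the least number of integers $2^\lambda-1$ with sum $d$. Wood \cite{w1} proved the Peterson conjecture that $\QQ^d(n)=0$ when $\mu(d)>n$, or equivalently when $\alpha(d+n)>n$. Carlisle--Wood \cite{cw} proved that
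$$b(n)=\max_d\,\dim\QQ^d(n)$$
is finite. Kameko \cite{k} conjectured that $b(n)$ is at most the number
$$F(n)=\prod_{i=1}^n(2^i-1)$$
of complete flags in $\F^n$. This value is attained in generic degrees (see Crabb--Hubbuck \cite{ch}, Repka--Selick \cite{rs} and Nam \cite{n}), but Sum \cite{s1} showed that it is exceeded for every $n\ge5$.

In degrees with a unique descending $\omega$--vector, Walker--Wood \cite{ww1} showed that the cohits are spanned by monomials indexed by semistandard Young tableaux. The number of tableaux grows with $d$, and they asked for a spanning set of bounded size which is closer to the true dimension. Recent bounds for individual degrees are given in Ph\'uc--Danchev \cite{pd}. We know of no published upper bound for $b(n)$ of the right order.

Recall that the $\omega$--vector of a monomial has as its $j$th entry the number of exponents whose binary expansion contains $2^{j-1}$. Its degree is $\deg\omega=\sum_j2^{j-1}\omega_j$, and it is \emph{descending} if $n\ge\omega_1\ge\omega_2\ge\cdots$. For descending $\omega$, let $\Fl(\omega)$ be the number of chains $Z_1\subseteq Z_2\subseteq\cdots$ of subspaces of $\F^n$ in which $Z_j$ has codimension $\omega_j$. With $\omega_0=n$ and $F(0)=1$,
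$$\Fl(\omega)=F(n)\Big/\prod_{j\ge0}F(\omega_j-\omega_{j+1}).$$
Monomials with descending $\omega$--vectors do not span the cohits in general \cite{ww1}. Our first result says that, in total, their flags nevertheless outnumber the generators.

\begin{theorem}\label{flags}
Let $T_c=\PP(n)/(x_1^{2^c},\ldots,x_n^{2^c})$. For all $n,c\ge1$ and $0<t\le1$,
$$\sum_d\dim\QQ^d(T_c)\,t^d\ \le\ \sum_{n\ge\omega_1\ge\cdots\ge\omega_c\ge0}\Fl(\omega)\,t^{\deg\omega}.$$
At $t=1$, and for fixed $n$, the ratio of the two sides tends to $1$ as $c\to\infty$. For $0<t<1$,
$$\sum_d\dim\QQ^d(n)\,t^d\ \le\ \sum_{\omega\ \mathrm{descending}}\Fl(\omega)\,t^{\deg\omega}.$$
\end{theorem}

\begin{example}
For $n=2$ and $c=3$ the two sides have the following coefficients.
$$\begin{array}{l|cccccccccc}
d&0&1&2&3&4&6&7&8&10&14\\ \hline
\text{cohits}&1&2&1&3&2&1&3&3&2&1\\
\text{flags}&1&3&1&3&3&1&3&3&3&1
\end{array}$$
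For $n=5$ and $d=2^{14}+2^{10}+2^6-3$, Sum \cite{s3} found $\dim\QQ^d(5)=13020$, whereas $F(5)=9765$. This degree has four descending $\omega$--vectors with $3255$ flags each, so the count of flags is exact.
\end{example}

The local form of Kameko's conjecture bounds the part of the cohits belonging to a single $\omega$--vector by $F(n)$, see Ph\'uc \cite{ph}. Since $\Fl(\omega)\le F(n)$, Theorem~\ref{flags} can be read as an averaged form of it in which only descending vectors need to be counted. The second result concerns individual degrees. It shows that Kameko's original bound needs an exponential correction, and no more.

\begin{theorem}\label{growth}
There is a constant $\rho$, with $1.36<\rho<36$, such that
$$b(n)\le\rho^nF(n)\ \text{ for all } n,\qquad \lim_{n\to\infty}\big(b(n)/F(n)\big)^{1/n}=\rho.$$
Furthermore, if $d\ge2^{n^2/4}$ and $\mu(d)\le n$, then $\dim\QQ^d(n)\ge2^{\binom{n-1}{2}}$.
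\end{theorem}

Hence in every degree $d\ge 2^{n^2/4}$ the cohits either vanish or have dimension $2^{n^2/2+O(n)}$. The proof constructs, in every degree, a spanning set of at most $36^nF(n)$ products of linear forms. The construction applies to any ideal generated by a product of linear forms, and this leads to the third result.

\begin{theorem}\label{noeth}
Let $H$ be a connected Noetherian unstable algebra over $\A$, and let $M$ be an unstable $H$--$\A$--module which is finitely generated over $H$. There is a constant $C$ such that $\dim\QQ^d(M)\le C$ for all $d$, and $\QQ^d(M)=0$ when $\mu(d)>C$.
\end{theorem}

This covers $H^*(BG;\F)$ for every compact Lie group $G$, and the invariants of every subgroup of $GL(n,\F)$. For earlier work on the Peterson conjecture for invariants see Janfada--Wood \cite{jw} and Wood \cite{w2}.

Section~\ref{comb} contains two counting arguments which do not involve the Steenrod algebra. In Section~\ref{upper} we realize them by Steenrod operations and obtain the upper bounds. Section~\ref{lower} gives the lower bounds, which complete Theorems~\ref{flags} and \ref{growth}. Theorem~\ref{noeth} is proved in Section~\ref{unst}.

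We do not find a basis of the cohits, and we do not settle the local conjecture. It would be interesting to know whether Theorem~\ref{flags} holds coefficient by coefficient. The value of $\rho$ is also open. We expect the lower bound of Section~\ref{lower} to be exact, so that $\sum_{k\ge1}\rho^{-k}/(2^k-1)=1$.

\section{Flags and reduction paths}\label{comb}

Let $U$ be a finite dimensional vector space over $\F$. We write $\PP(U)$ for its symmetric algebra, so that the elements of $U$ are the linear forms. Fix a real number $t$ with $0<t\le1$. For a finite graded vector space $M$ put $|M|=\sum_e\dim M^e\,t^e$.

\begin{definition}
For $j\ge0$, let $\Lambda_j(U)$ be the exterior algebra on a copy $\{du:u\in U\}$ of $U$ placed in degree $2^j$. Let $\iota_i$ be the $\PP(U)$--linear derivation of $\PP(U)\otimes\Lambda_j(U)$ with $\iota_i(du)=u^{2^i}$. The graded $\PP(U)$--module $C_j(U)$ is the quotient of $\PP(U)\otimes\Lambda_j(U)$ by the images of all $\iota_i$ with $i>j$.
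\end{definition}

\begin{lemma}\label{schubert}
Let $\dim U=k$. Then $C_j(U)$ has a filtration by graded submodules with one factor for each subspace $Z$ of $U$. This factor is generated by one element of degree at least $2^j(k-\dim Z)$, and is annihilated by $u^{2^{j+1}}$ for all $u\in Z$.
\end{lemma}

\begin{proof}
Choose a basis $x_1,\ldots,x_k$ of $U$. The module is generated by the products $dx_I=\prod_{h\in I}dx_h$. List the sets $I$ in order of increasing sum, and filter by the submodules generated by initial segments of the list.

Fix $I$ and $l\notin I$, and let $W_l$ be the span of the $x_h$ with $h\in I$ and $h<l$. The polynomial $\prod_{v\in W_l}(X+v)$ is additive, so
$$e_l(X)=\prod_{v\in W_l}(X+v)^{2^{j+1}}=\sum_{i>j}a_iX^{2^i},\qquad a_i\in\PP(U).$$
The derivation $\sum a_i\iota_i$ sends $du$ to $e_l(u)$. Applying it to $dx_l\,dx_I$ gives the relation
$$e_l(x_l)\,dx_I=\sum_{h\in I,\ h>l}e_l(x_h)\,dx_{(I\setminus h)\cup l}$$
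in $C_j(U)$. The sets on the right come before $I$. So the cyclic factor belonging to $I$ is annihilated by $e_l(x_l)$ for each $l\notin I$.

A cyclic module annihilated by a product $f_1\cdots f_r$ is filtered by its multiples by the partial products, and the $s$th factor is cyclic and annihilated by $f_s$. Apply this to each $e_l(x_l)$ in turn. We obtain one factor for each choice of vectors $v_l\in W_l$, $l\notin I$. It is annihilated by the $(x_l+v_l)^{2^{j+1}}$ and is generated in degree at least $2^j|I|$. The vectors $x_l+v_l$ form the reduced echelon basis of a subspace $Z$ of dimension $k-|I|$, and every subspace arises exactly once.
\end{proof}

\begin{proposition}\label{chains}
Let $\PP=\PP(U)=\PP(n)$ and $C_j=C_j(U)$. Then
$$|T_c\otimes_\PP C_0\otimes_\PP\cdots\otimes_\PP C_{c-1}|\ \le\ |T_c|\sum_{n\ge\omega_1\ge\cdots\ge\omega_c\ge0}\Fl(\omega)\,t^{\deg\omega}.$$
\end{proposition}

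\begin{proof}
Put $\tau_j=1+t+\cdots+t^{2^j-1}$, so that $\tau_{j+1}=(1+t^{2^j})\tau_j$ and $|T_c|=\tau_c^n$. Let $R_j=T_c\otimes_\PP C_j\otimes_\PP\cdots\otimes_\PP C_{c-1}$, with $R_c=T_c$. For a subspace $Z$ of $U$ define
$$r_j(Z)=\tau_j^{\dim Z}\,|R_j/ZR_j|.$$
The left side of the inequality is $r_0(0)$, and $r_c(Z)=\tau_c^n$ for every $Z$.

Modulo $Z$, the derivations $\iota_i$ vanish on $du$ for $u\in Z$. Hence $C_j/ZC_j\cong\Lambda_j(Z)\otimes C_j(U/Z)$. By Lemma~\ref{schubert}, $C_j(U/Z)$ has one factor for each $Z'\supseteq Z$. This factor is a quotient of
$$\PP(U/Z)\big/\big(u^{2^{j+1}}:u\in Z'/Z\big),$$
shifted up by at least $2^j(n-\dim Z')$. The displayed module is filtered by shifted copies of $\PP(U/Z')$, and the shifts have generating polynomial $\tau_{j+1}^{\dim Z'-\dim Z}$. Tensoring with $R_{j+1}$ is right exact and $t\le1$, so
$$|R_j/ZR_j|\le(1+t^{2^j})^{\dim Z}\sum_{Z'\supseteq Z}t^{2^j(n-\dim Z')}\,\tau_{j+1}^{\dim Z'-\dim Z}\,|R_{j+1}/Z'R_{j+1}|.$$
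Equivalently,
$$r_j(Z)\le\sum_{Z'\supseteq Z}t^{2^j(n-\dim Z')}\,r_{j+1}(Z').$$
Iterating from $j=0$ to $j=c-1$ gives the required sum over chains $Z_1\subseteq\cdots\subseteq Z_c$.
\end{proof}

The second counting argument keeps track of a single degree. A \emph{state} is a triple $(U,m,N)$, where $N$ is an integer and $m$ assigns a multiplicity $m(u)\ge0$ to each non-zero $u\in U$. Put
$$m^+(u)=2\lceil m(u)/2\rceil+2.$$
For each pair $(U,m)$, fix a way of passing from $m$ to $m^+$ in steps, each of which raises one multiplicity by $1$. If $\dim U=k$ there are at most $3(2^k-1)$ steps.

\begin{definition}\label{moves}
A state with $U\ne0$ and $N>0$ admits the following \emph{moves}.
\begin{enumerate}
\item[(i)] If $N$ is even, \emph{halving} leads to $(U,m^+/2,N/2)$.
\item[(ii)] Suppose that one of the steps raises the value of the current function $m'$ at $u$ from $\nu-1$ to $\nu$. The corresponding \emph{removal} leads to $(U/u,\bar m,N-\nu)$, where $\bar m(\bar v)=m'(v)+m'(v+u)$.
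\end{enumerate}
A \emph{reduction path} is a sequence of moves ending in the state with $U=0$ and $N=0$.
\end{definition}

A path may contain arbitrarily many halvings. The next proof shows that its removals must occur in clusters near the binary digits of $N$.

\begin{proposition}\label{paths}
Let $\dim U=n$ and let all multiplicities $m(u)$ be at most $6$. The number of reduction paths from $(U,m,N)$ is at most $\gamma^nF(n)$, where $\gamma=3\cdot4096/343<36$. There are none if $\alpha(N)>4n$.
\end{proposition}

\begin{proof}
A path has $n$ removals. Suppose that the $i$th comes after $j_i$ halvings and subtracts $\nu_i\ge1$. Then
$$j_1\le\cdots\le j_n,\qquad N=\sum_{i=1}^n\nu_i2^{j_i}.$$
At most $3^nF(n)$ paths have a given sequence $(j_i)$, so it remains to count the sequences.

Define $h_1=j_1$ and $h_i=\max(h_{i-1}+2,j_i)$. We claim that after $j$ halvings and $i$ removals all multiplicities are at most $2^{e+2}+2$, where $e=\max(0,h_i+2-j)$, or $e=0$ if $i=0$. This holds at the start. If it holds in some state, then $m^+\le2^{e+2}+4$ there. Halving replaces $e$ by $\max(0,e-1)$ and gives multiplicities at most $2^{e+1}+2$. A removal replaces $e$ by $e+2$ and gives multiplicities at most $2^{e+3}+8\le2^{e+4}+2$. This proves the claim.

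Just before the $i$th removal we have $e=h_i-j_i$, and $\nu_i\le2^{e+2}+4\le2^{e+3}$. Thus $\nu_i2^{j_i}\le2^{h_i+3}$. Since the $h_i$ strictly increase,
\begin{equation}\label{partial}
\sum_{l\le i}\nu_l2^{j_l}<2^{h_i+4}.
\end{equation}

Divide $1,\ldots,n$ into intervals, called \emph{clusters}, by starting a new one at $i$ whenever $j_i\ge h_{i-1}+4$. Consider a cluster $a,\ldots,a+s-1$. We have $h_a=j_a$. For the later members $i$ of the cluster, $j_i\le h_{i-1}+3$ and hence $h_i\le h_{i-1}+3$. Therefore
\begin{equation}\label{steps}
j_{a+l}\le h_{a+l}\le j_a+3l\qquad(0\le l<s).
\end{equation}
By \eqref{partial}, the sum of the terms $\nu_i2^{j_i}$ in the cluster has all its binary digits in positions from $j_a$ to $h_{a+s-1}+3\le j_a+3s$. The ranges from $j_a$ to $h_{a+s-1}+3$ are disjoint for different clusters, so no carries occur when the cluster sums are added to give $N$. In particular $\alpha(N)\le\sum(3s+1)\le4n$.

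Suppose that the $j_i$ with $i<a$ are known. The cluster sum is positive, and its lowest digit is the lowest digit of $N$ in a position $\ge h_{a-1}+4$ (the lowest digit of $N$ if $a=1$). So its position $p$ is known. Since $j_a\le p\le j_a+3s$, there are at most $3s+1$ choices of $j_a$ for a given $s$. The number of weakly increasing sequences which start with $j_a$ and satisfy $j_{a+l}\le j_a+3l$ for $0\le l<s$ is the Fuss--Catalan number $\binom{4s}{s}/(3s+1)$. By \eqref{steps}, there are therefore at most $\binom{4s}{s}$ choices for a next cluster of size $s$.

It follows that the number of sequences $(j_i)$ is at most $g_n$, where $g_0=1$ and $g_n=\sum_{s=1}^n\binom{4s}{s}g_{n-s}$. For $1\le B<4/3$ and $\zeta=(B-1)/B^4$ we have the identity
$$\sum_{s\ge0}\binom{4s}{s}\zeta^s=\frac{B}{4-3B},$$
see Graham--Knuth--Patashnik \cite[Sections 5.4 and 7.5]{gkp} for this and for the Fuss--Catalan numbers. Taking $B=8/7$ gives $\zeta=343/4096$ and $\sum_{s\ge1}\binom{4s}{s}\zeta^s=1$. By induction $g_n\le\zeta^{-n}$.
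\end{proof}

\section{Upper bounds for the cohits}\label{upper}

We recall two facts about the Milnor basis, see Milnor \cite{m}. For $i\ge1$, the coefficient of $s^r$ in $f(x_1+sx_1^{2^i},\ldots,x_n+sx_n^{2^i})$ is $\Sq(0,\ldots,0,r)f$, where $r$ is in the $i$th place. For $r=1$ this operation is a derivation $\theta_i$, which sends each linear form $u$ to $u^{2^i}$ and annihilates squares. As in \cite{ww1}, \emph{left order} means the lexicographic order on $\omega$--vectors.

To prove Theorem~\ref{flags} we adjoin a second set of variables and keep only the leading terms of the operations along the diagonal. This is the passage to principal symbols which is familiar from the theory of differential operators.

\begin{proposition}\label{symbol}
In the notation of Proposition~\ref{chains},
$$|T_c|\,|\QQ(T_c)|\le|T_c\otimes_\PP C_0\otimes_\PP\cdots\otimes_\PP C_{c-1}|.$$
\end{proposition}

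\begin{proof}
Write $x_l$ and $y_l$ for the variables in the two factors of $T_c\otimes T_c$. Let $\A$ act on the $y_l$ only, and regard the first factor as a ring of scalars. The cohits are then $T_c\otimes\QQ(T_c)$. Put $z_l=x_l+y_l$. Then $z_l^{2^c}=0$, and the monomials $z^b$ with all $b_l<2^c$ form a basis over the scalars.

Identify $z^b$ with $dx_{I_0}\otimes\cdots\otimes dx_{I_{c-1}}$ in $\Lambda_0(U)\otimes\cdots\otimes\Lambda_{c-1}(U)$, where $I_j$ is the set of $l$ for which $b_l$ contains the binary digit $2^j$. This preserves degree. Write $\omega'\prec\omega$ if $\deg\omega'>\deg\omega$, or if the degrees are equal and $\omega'$ is lower in left order. Filter $T_c\otimes T_c$ by the scalar spans of the $z^b$ whose $\omega$--vectors are $\preceq\omega$.

Let $i\ge1$ and $0\le j<c$, and let $\Theta=\Sq(0,\ldots,0,2^j)$, with $2^j$ in the $i$th place. The substitution $y_l\mapsto y_l+sy_l^{2^i}$ sends $z_l$ to $z_l+s(x_l^{2^i}+z_l^{2^i})$. Hence
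$$\Theta(z^b)=\sum_a z^{b-a}\prod_l\big(x_l^{2^i}+z_l^{2^i}\big)^{a_l},$$
summed over the $a$ such that $\sum a_l=2^j$ and every binary digit of $a_l$ is a digit of $b_l$.

Suppose that $I_j$ is non-empty, and let $\omega$ be the $\omega$--vector of $z^b$ with its entry in position $j+1$ reduced by $1$. A term which uses some $z_l^{2^i}$ from the product is zero or has $z$--degree greater than $\deg\omega$, so it lies below $\omega$ in the filtration. The other terms are $x^{2^ia}z^{b-a}$. If every $a_l<2^j$, then the $\omega$--vector of $z^{b-a}$ has the same degree as $\omega$ and is lower in left order. What remains is
$$\sum_{l\in I_j}x_l^{2^{i+j}}\,z^b/z_l^{2^j},$$
which is the result of applying $\iota_{i+j}$ to the factor $dx_{I_j}$.

Since $\Theta$ is linear over the scalars, the whole image of $\iota_{i+j}$, acting in the factor $\Lambda_j(U)$, vanishes in the graded module associated with the induced filtration of $T_c\otimes\QQ(T_c)$. That module is therefore a quotient of $T_c\otimes_\PP C_0\otimes_\PP\cdots\otimes_\PP C_{c-1}$.
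\end{proof}

Propositions~\ref{chains} and \ref{symbol} give the first inequality of Theorem~\ref{flags}, on cancelling $|T_c|$. The second follows by letting $c\to\infty$, because $\QQ^d(T_c)=\QQ^d(n)$ for $d<2^c$.

We now realize the moves of Definition~\ref{moves}. Let $U\ne0$ have basis $x_1,\ldots,x_k$ and write $\PP=\PP(U)$. Put $x_I=\prod_{l\in I}x_l$ and $X=x_1\cdots x_k$, and let $L$ be the product of all non-zero linear forms. If $D$ is any product of linear forms, the ideal $D\PP$ is an $\A$--submodule. The next lemma adapts Kameko's map \cite{k} to such ideals. The use of the derivations $\theta_i$ follows Adams--Wilkerson \cite{aw}.

\begin{lemma}\label{halve}
Let $E$ be a product of linear forms. The image of
$$\QQ^{N-k}(L^2E^2\PP)\longrightarrow\QQ^{N-k}(E^2\PP)$$
is zero if $N$ is odd. If $N$ is even, then $g\mapsto Xg^2$ maps $\QQ^{N/2-k}(LE\PP)$ onto this image.
\end{lemma}

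\begin{proof}
The matrix $(x_l^{2^i})$, for $1\le i,l\le k$, has determinant $L^2$, and its entries are squares. By Cramer's rule,
$$L^2\,\partial/\partial x_l=\sum_{i=1}^k a_{il}^2\,\theta_i\qquad\text{for some }a_{il}\in\PP.$$
If $l\notin I$ and $f\in E\PP$, it follows that
$$x_I(Lf)^2=\sum_i\theta_i\big(a_{il}^2f^2x_Ix_l\big).$$
Thus $x_Ig^2$ is hit in $E^2\PP$ whenever $g\in LE\PP$ and $x_I\ne X$.

Every element of $L^2E^2\PP$ has the form $\sum_Ix_Ig_I^2$ with $g_I\in LE\PP$. So the image is spanned by the elements $Xg^2$ with $g\in LE\PP$, and these have degree $N-k$ only if $\deg g=N/2-k$. For $r>0$ the Cartan formula gives
$$\Sq^{2r}(Xg^2)=X(\Sq^rg)^2+\sum_{i=1}^r\Sq^{2i}(X)\,(\Sq^{r-i}g)^2.$$
For $i>0$, each monomial of $\Sq^{2i}(X)$ has an even exponent, so the last sum is hit by the first paragraph. Hence the class of $Xg^2$ depends only on the class of $g$ in $\QQ(LE\PP)$.
\end{proof}

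To a state $(U,m,N)$ with $\dim U=k$ we attach the space $\QQ^{N-k}(D\PP(U))$, where $D=\prod_uu^{m(u)}$.

\begin{proposition}\label{realize}
If $U\ne0$ and $N>0$, the dimension of the space attached to $(U,m,N)$ is at most the sum of the dimensions attached to the states reached in one move. For any state, the dimension is at most the number of reduction paths.
\end{proposition}

\begin{proof}
Put $E=\prod_uu^{\lceil m(u)/2\rceil}$. Then $\prod_uu^{m^+(u)}=L^2E^2$, and $E^2\PP\subseteq D\PP$. The steps from $m$ to $m^+$ give a descending chain of $\A$--submodules from $D\PP$ to $L^2E^2\PP$. By Lemma~\ref{halve}, the image of the last of these in $\QQ^{N-k}(D\PP)$ is zero for odd $N$, and is a quotient of the space attached to the halved state for even $N$.

A factor of the chain has the form $u^{\nu-1}D'\PP/u^\nu D'\PP$, where $D'$ is a product of linear forms other than $u$. The total square of $u^{\nu-1}$ is congruent to $u^{\nu-1}$ modulo $u^\nu$. So the map $u^{\nu-1}f\mapsto\bar f$ is an isomorphism of $\A$--modules from this factor to $\bar D'\PP(U/u)$, lowering degree by $\nu-1$. The product $\bar D'$ has the multiplicities $\bar m$ of Definition~\ref{moves}, and degree $N-k$ becomes $(N-\nu)-(k-1)$. Thus the cohits of the factor are the space attached to the corresponding removal.

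The first statement follows because $\QQ$ is right exact. The second follows by induction on $N$. Indeed the attached space is zero if $U\ne0$ and $N\le0$, and for $U=0$ it is $\F$ if $N=0$ and is zero otherwise.
\end{proof}

Taking $m=0$ and $N=d+n$, and applying Proposition~\ref{paths}, we obtain the bound for individual degrees.

\begin{theorem}\label{pointwise}
For all $n$ and $d$ we have $\dim\QQ^d(n)\le\gamma^nF(n)$, where $\gamma<36$.
\end{theorem}

The proof supplies one spanning element for each path. Start with $1$ at the end of the path and work backwards. At a halving replace $g$ by $Xg^2$. At a removal replace $\bar D'\bar f$ by $u^{\nu-1}D'f$, lifting each linear factor of $\bar f$ to $U$. The result is a product of linear forms.

\begin{example}
Let $n=1$ and $m=0$. For $N=4$ the only path is a halving followed by the removal with $\nu=2$, and it gives the generator $x^3$. For $N=6$ there is a similar path with $\nu=3$. It gives $x^5=\Sq^2(x^3)$, which is hit. So the spanning set need not be a basis.
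\end{example}

\section{Cuspidal and Steinberg degrees}\label{lower}

For $\dim U=k$, let $K(U,N)$ be the space of linear functionals on $\PP^{N-k}(U)$ which vanish on the hit elements. We extend them by zero to the other degrees, and put
$$\varphi(k,N)=\dim K(U,N)/F(k).$$
By the Cartan formula, $K(Z,N_1)\otimes K(Z',N_2)$ is a subspace of $K(Z\oplus Z',N_1+N_2)$.

Let $q$ be a power of $2$. The iterated Kameko map $\kappa_q$ sends a monomial $X^{q-1}g^q$ to $g^q$, and all other monomials to $0$. It is linear over the subalgebra of $q$th powers. It also commutes with $\A$. For $q=2$ this is because $\kappa_2$ is the product of the $\partial/\partial x_l$, which commute with the total square by the chain rule, and the general case follows by iteration. For $v\in K(U,N)$ define $v^{[q]}(f)=v(g)$, where $\kappa_q(f)=g^q$. Then $v\mapsto v^{[q]}$ embeds $K(U,N)$ in $K(U,qN)$.

The next argument is modelled on the construction of independent functionals from flags in \cite{ch,rs,n}.

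\begin{proposition}\label{product}
Let $N_1,N_2\ge1$, let $S$ be the number of subspaces of $\F^n$, and let $q\ge2SN_1$ be a power of $2$. Then
$$\varphi(n,N_1+qN_2)\ge\sum_{0<k<n}\varphi(n-k,N_1)\,\varphi(k,N_2).$$
\end{proposition}

\begin{proof}
Let $\dim U=n$. Choose a complement $Z'$ for each proper non-zero subspace $Z$ of $U$. There are $F(n)/(F(k)F(n-k))$ subspaces of codimension $k$, so it suffices to show that the map
$$\bigoplus_ZK(Z,N_1)\otimes K(Z',N_2)\longrightarrow K(U,N_1+qN_2),\qquad v\otimes v'\mapsto v\otimes v'^{[q]},$$
is injective. Write $\tilde w_Z$ for the image of an element $w_Z$ of the summand $Z$. Let $e$ be the power of $2$ with $N_1\le e<2N_1$. For reasons of degree, $\tilde w_Z$ vanishes on all multiples of $u^e$ for $u\in Z$.

Suppose that $\sum\tilde w_Z=0$, and choose $Z$ of least dimension with $w_Z\ne0$. For each other $Y$ with $w_Y\ne0$, choose $u_Y\in Y\setminus Z$, and let $u'_Y\ne0$ be its component in $Z'$. Put $G=\prod_Yu_Y^e$ and $G'=\prod_Y(u'_Y)^e$. All the other $\tilde w_Y$ vanish on multiples of $G$, and so $\tilde w_Z$ does too. Since $e$ is a power of $2$, the difference $G-G'$ lies in the ideal generated by the $e$th powers of elements of $Z$. Hence $\tilde w_Z$ vanishes on multiples of $G'$.

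Let $x_1,\ldots,x_k$ be the chosen basis of $Z'$. The polynomial $G'\in\PP(Z')$ is non-zero and has degree less than $q$. If $x^a$ is one of its monomials, then
$$\kappa_q\big(G'\cdot(X^{q-1}/x^a)\,g^q\big)=g^q\qquad\text{for all }g\in\PP(Z').$$
Therefore $w_Z(f\otimes g)=\tilde w_Z\big(fG'(X^{q-1}/x^a)g^q\big)=0$ for all $f\in\PP(Z)$ and $g\in\PP(Z')$. This is a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{flags}. Let $N=2^{\lambda_1}+\cdots+2^{\lambda_n}$, where $c>\lambda_1>\cdots>\lambda_n\ge0$. If the gaps between the $\lambda_i$ exceed a constant depending only on $n$, repeated use of Proposition~\ref{product} with $N_2=1$ gives $\varphi(n,N)\ge1$. At $t=1$ the left side of the inequality is therefore at least $F(n)c^n/n!+O(c^{n-1})$. The right side is at most $F(n)\binom{c+n}{n}$, so the ratio tends to $1$.

\begin{proposition}\label{limit}
Put $\beta(n)=b(n)/F(n)$. Then $\beta(n)^{1/n}$ converges to its supremum $\rho$, and $1.36<\rho<36$.
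\end{proposition}

\begin{proof}
Proposition~\ref{product} gives $\beta(n+n')\ge\beta(n)\beta(n')$. The first assertion is then Fekete's lemma, and $\rho\le\gamma$ by Theorem~\ref{pointwise}.

Hai \cite[Theorem 1.4]{h} proved that $\QQ^{2^{k-1}-k}(k)$ has the dimension $F(k-1)$ of a cuspidal representation for $k\ge2$. This also holds for $k=1$. Using the embedding $v\mapsto v^{[q]}$, we get $\varphi(k,2^n)\ge1/(2^k-1)$ for $1\le k\le n$. Put
$$f(\zeta)=\sum_{k\ge1}\frac{\zeta^k}{2^k-1}.$$
By repeated use of Proposition~\ref{product} with $N_2=2^n$, for each $r\ge1$ there is an $N$ such that, for all $k\le n$, $\varphi(k,N)$ is at least the coefficient of $\zeta^k$ in $f^r$. Only $r\le n$ contributes to $\zeta^n$. So the coefficient of $\zeta^n$ in $\sum_{r\ge1}f^r$ is at most $n\beta(n)\le n\rho^n$, and hence $f(\zeta)<1$ for $0<\zeta<1/\rho$. The first six terms of $f(0.735)$ already add up to more than $1$. Thus $\rho\ge1/0.735>1.36$.
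\end{proof}

The last statement of Theorem~\ref{growth} comes from the Steinberg representation. The following lemma belongs to the theory of flag modules in Walker--Wood \cite{ww2}. We include a short deduction from \cite{ww1}.

\begin{lemma}\label{steinberg}
If $N$ is a sum of $k$ distinct powers of $2$, then $\dim\QQ^{N-k}(k)\ge2^{\binom k2}$.
\end{lemma}

\begin{proof}
Write $N=\sum2^{\lambda_i}$ with $\lambda_1>\cdots>\lambda_k$. Let $\sigma$ be the functional which takes the coefficient of the spike $\prod x_i^{2^{\lambda_i}-1}$, and let $\omega$ be the $\omega$--vector of this spike. Then $\sigma\circ g$ vanishes on hits for every $g\in GL(k,\F)$. Let $p_I(g)$ be the coefficient of $x_1\cdots x_{|I|}$ in $g(x_I)$. If $|I_j|=\omega_j$ for all $j$, then
$$(\sigma\circ g)\Big(\prod_jx_{I_j}^{2^{j-1}}\Big)=\prod_jp_{I_j}(g),$$
because terms of $g(x_{I_j})$ with a repeated variable lead to monomials which are lower in left order.

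Let $B^+$ and $B^-$ be the groups of substitutions which add to each variable a sum of later, respectively earlier, variables. First take $\lambda=(k-1,\ldots,1,0)$. By \cite{ww1}, the cohits are then spanned by the monomials with $\omega$--vector $(k-1,\ldots,1)$, and form an irreducible module of dimension $2^{\binom k2}$. The formula shows that $B^+$ fixes $\sigma$. An irreducible module is spanned by the $B^-$--translates of a non-zero vector fixed by $B^+$, see Curtis \cite{c}. As $B^-$ has order $2^{\binom k2}$, the $\sigma\circ g$ for $g\in B^-$ are independent. Equivalently, the products $p_{J_1}\cdots p_{J_{k-1}}$ with $|J_w|=w$ span all functions on $B^-$.

For general $\lambda$, each of $1,\ldots,k-1$ occurs as an entry of $\omega$. Use the sets $J_w$ at one position for each of these values. At all other positions take $I_j=\{1,\ldots,\omega_j\}$, for which $p_{I_j}=1$ on $B^-$. We obtain the same functions, so the $\sigma\circ g$ for $g\in B^-$ are again independent.
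\end{proof}

Now let $n\ge2$, $N=d+n\ge2^{n^2/4}$ and $r=\alpha(N)\le n$; the case $n=1$ is clear. Suppose that $r<n$. Some binary digit $2^a$ of $N$ has $n-r$ zeros immediately below it, since otherwise $N<2^{r(n-r)}\le2^{n^2/4}$. Replace this digit by
$$2^{a-1}+2^{a-2}+\cdots+2^{a-(n-r)}+2^{a-(n-r)}.$$
Thus, whether $r<n$ or $r=n$, we can write $N=2^e+N'$, where $N'$ is a sum of $n-1$ distinct powers of $2$. The space $K(\F,2^e)$ is non-zero, so Lemma~\ref{steinberg} gives
$$\dim\QQ^d(n)\ge\dim K(\F^{n-1},N')\ge2^{\binom{n-1}2}.$$
With Proposition~\ref{limit}, this proves Theorem~\ref{growth}.

\section{Noetherian unstable algebras}\label{unst}

An \emph{unstable $H$--$\A$--module} is an unstable $\A$--module with an action of $H$ which satisfies the Cartan formula. Here ``finitely generated'' always refers to the action of $H$. We quote two structure theorems.
\begin{enumerate}
\item[(a)] For a finitely generated unstable $\PP(n)$--$\A$--module $M$ there is a finite unstable module $\mathrm{Fix}\,M$, and a map $\eta\colon M\to\PP(n)\otimes\mathrm{Fix}\,M$ of $\PP(n)$--$\A$--modules which becomes an isomorphism when $L$ is inverted. See Lannes--Zarati \cite{lz} and Dwyer--Wilkerson \cite{dw}.
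\item[(b)] A connected Noetherian unstable algebra of Krull dimension $n$ is a finitely generated module over an unstable subalgebra isomorphic to the algebra of $q$th powers of the elements of $\PP(n)^{GL(n,\F)}$, for some power $q$ of $2$. See the appendix by Lannes to Bourguiba--Zarati \cite{bz}.
\end{enumerate}

Call a non-negatively graded $\A$--module \emph{sparse} if it satisfies the conclusion of Theorem~\ref{noeth}. Finite modules are sparse. Quotients and extensions of sparse modules are sparse, because $\QQ$ is right exact. Shifting degrees also preserves the property, because $|\mu(d+1)-\mu(d)|\le1$.

\begin{lemma}\label{ideals}
If $D$ is a product of linear forms, then $D\PP(k)$ is sparse.
\end{lemma}

\begin{proof}
We show that $\QQ^{N-k}(D\PP(k))$ has bounded dimension and vanishes when $\alpha(N)$ is large. This suffices, since $\mu(N-k)\le2\alpha(N)+k$. If all multiplicities are at most $6$, apply Propositions~\ref{paths} and \ref{realize}. Otherwise halving lowers the largest multiplicity and preserves $\alpha(N)$. Each of the finitely many removals lowers $k$, and $\alpha(N)\le\alpha(N-\nu)+\alpha(\nu)$ for $N\ge\nu$. The result follows from Proposition~\ref{realize}, by induction on $k$ and then on the largest multiplicity.
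\end{proof}

\begin{proposition}\label{overP}
Every finitely generated unstable $\PP(n)$--$\A$--module $M$ is sparse.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ the module is finite. If a power of $L$ annihilates $M$, then multiplying by its linear factors one at a time gives a finite filtration of $M$. Each factor of the filtration is a finitely generated unstable module over some $\PP(n)/(u)\cong\PP(n-1)$, so $M$ is sparse.

In general, (a) provides an integer $a$ such that $L^a$ annihilates the kernel and cokernel of $\eta$. Let $M'=\eta^{-1}(L^a\PP(n)\otimes\mathrm{Fix}\,M)$. Both $\ker\eta$ and $M/M'$ are annihilated by $L^a$, and so they are sparse. The remaining factor $M'/\ker\eta\cong L^a\PP(n)\otimes\mathrm{Fix}\,M$ has a finite filtration by shifted copies of $L^a\PP(n)$. It is sparse by Lemma~\ref{ideals}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noeth}]
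We use induction on the Krull dimension $n$ of $H$. If $n=0$ then $M$ is finite. Otherwise let $R$ be the subalgebra given by (b), regarded also as a subalgebra of $\PP(n)$. Define $\psi\colon\PP(n)\to R$ by
$$\psi(f)=\sum_{g\in GL(n,\F)}g\big(\kappa_q(f)\big).$$
This map is $R$--linear, commutes with $\A$, and lowers degree by $n(q-1)$. It is non-zero, because $\kappa_q$ maps onto the $q$th powers and distinct automorphisms of a field are linearly independent. Its image is therefore a non-zero $\A$--invariant ideal $I$ of $R$.

The module $\PP(n)\otimes_RM$ is sparse by Proposition~\ref{overP}. The map $f\otimes v\mapsto\psi(f)v$ commutes with $\A$ and sends it onto $IM$, with a shift of degree. Hence $IM$ is sparse. Finally, $M/IM$ is a finitely generated unstable module over $H/IH$. This algebra is finite over $R/I$, so it is zero or has Krull dimension less than $n$. By induction $M/IM$ is sparse, and so is $M$.
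\end{proof}

\end{document}
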